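# All Local Symmetries of Two-Dimensional Dilaton Gravity with Scalar Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the local conserved currents, and hence the symmetries of the action, of 2D dilaton gravity with a non-zero potential $V(\phi)$ and $N$ massless scalars. No bound is placed on the number of derivatives. When the matter coupling depends on the dilaton, as in spherically symmetric Einstein gravity, the only symmetries are the shifts and rotations of the scalars and, for exponential potential and coupling, one dilatation. For minimal coupling, symmetries beyond those of the free matter exist if and only if $V''=kV$, and we determine all of them. It follows that these are exactly the potentials for which local counterterms can preserve an extra symmetry in the semiclassical theory.

## 1 Two-dimensional dilaton gravity with matter

Most exact results on the back-reaction of Hawking radiation come from a few two-dimensional models, which are solvable because they have an extra symmetry. One would like to know how far this mechanism reaches, and above all whether it reaches Einstein gravity.

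A spherically symmetric space-time is described by a two-dimensional metric and by the area $\phi$ of the spheres. After a Weyl rescaling, Einstein's theory with $N$ massless scalars $f=(f^1,\dots,f^N)$ has the action

$$S=\frac1{2\pi}\int d^2x\sqrt{-g}\,\Big[\phi R+V(\phi)-I(\phi)\sum_{i=1}^N(\nabla f^i)^2\Big],\tag{1}$$

with $V\propto\phi^{-1/2}$ and $I\propto\phi$. The generic dilaton model can also be brought to this form [1]. We assume that $N\ge1$, that $V$ and $I$ are real analytic on an interval, and that $I>0$ and $V\not\equiv0$. Constant $I$ is called minimal coupling.

In conformal gauge, $ds^2=-e^{2\rho}dx^+dx^-$, we put

$$U=-\tfrac14e^{2\rho},\qquad X=(\nabla\phi)^2=\frac{\partial_+\phi\,\partial_-\phi}{U},\qquad v=\frac VX,\qquad h=\frac{I'}{2I}.$$

The field equations are

$$\begin{gathered}\partial_+\partial_-\phi=UV,\qquad 2\partial_+\partial_-\rho=UV'-I'\,\partial_+f\cdot\partial_-f,\\ \partial_+\partial_-f=-h\,(\partial_+\phi\,\partial_-f+\partial_-\phi\,\partial_+f),\end{gathered}\tag{2}$$

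together with the constraints, which (2) propagates,

$$\partial_\pm^2\phi-2\partial_\pm\rho\,\partial_\pm\phi=-I|\partial_\pm f|^2 .\tag{3}$$

We represent a current by its dual one-form $\omega$. It is *local* if its components are smooth functions of the coordinates, the fields and finitely many derivatives, on some open set of values of these. We assume neither covariance nor polynomial dependence. The current is *conserved* if $d\omega=0$ on shell, and *trivial* if $\omega=dF$ on shell with $F$ local. Two currents are *equivalent* if their difference is trivial. All statements are local and hold at generic points, that is, on a dense open subset of the domain of $\omega$.

By Noether's theorem, conserved currents modulo trivial ones correspond one-to-one to local symmetries of the action, modulo those that coincide on shell with gauge transformations [2]. It is therefore enough to classify currents.

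## 2 The solvable models and their known symmetries

The CGHS model [3] has constant $V$ and $I$, and is invariant under $\delta\phi=\epsilon$. The RST and BPP models [4] keep this symmetry in the presence of the Polyakov term.

Cruz, Navarro-Salas, Navarro and Talavera [5,6] found that pure dilaton gravity has, for every $V$, symmetries with currents

$$j_1=\nabla\phi/X,\qquad j_2=j_R+Vj_1,\qquad j_3=Ej_1,$$

where $2E=X-J(\phi)$, $J'=V$ and $\nabla\cdot j_R=R$. They built an invariant semiclassical action by coupling the matter and the Polyakov term to a second, derivative-dependent metric $\bar g$. For matter minimally coupled to $g$ itself, they examined a class of transformations without derivatives and found an extra symmetry only for $V\propto e^{\beta\phi}$.

Navarro extended the vacuum currents to $F(E)j_1$ [7], and searched for currents with matter within a low-order ansatz [8]. He observed that the Jackiw–Teitelboim model with conformal matter is solvable, although no symmetry was known to account for it.

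Reference [8] also extends $j_2$ to matter, as $j_2^\mu+2T^{\mu\nu}\nabla_\nu\phi/X$. This current is trivial, which is why it will not appear below. Indeed, one may take $j_R^\mu=2(\nabla^\nu\phi\nabla_\nu\nabla^\mu\phi-\nabla^\mu\phi\,\Box\phi)/X$, and the current then vanishes by $\nabla_\mu\nabla_\nu\phi=\frac12g_{\mu\nu}V-T_{\mu\nu}$.

Filippov [9] reduced the minimally coupled models with $V=\gamma_+e^{\beta\phi}+\gamma_-e^{-\beta\phi}$ to two Liouville equations. With its limits, this family contains the known solvable cases [10]. To our knowledge it has remained open whether other models have symmetries of higher order.

Classifications at all orders exist for the vacuum Einstein equations [11], for Weyl-invariant 2D sigma models, which have no potential [12], and for a single equation $u_{xy}=F(u)$ [13]. None of them covers (1).

It is useful to put the solvable models in covariant form. For constant $I$ the field $f^1$ is free, so we can choose null coordinates $x,y$ with $\partial_xf^1=\partial_yf^1=1$. In this gauge $D=\partial_x$ and $\bar D=\partial_y$ are covariant operators, and $U$ is a scalar. Define

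$$a=D\phi,\qquad b=\bar D\phi,\qquad \sigma=D\log|U|,\qquad \tau=I|Df|^2>0,$$

and define $\bar\sigma$ and $\bar\tau$ in the same way with $\bar D$. Equations (2) and (3) become

$$Da=\sigma a-\tau,\qquad \bar Da=UV,\qquad \bar D\sigma=UV',\qquad D\bar Df=0,\tag{4}$$

and their mirror images under $x\leftrightarrow y$.

Let $m$ stand for the matter variables $f^i,\ D^nf^i,\ \bar D^nf^i$, and let $m_+$ stand for the $D^nf^i$ with $n\ge1$. A conserved current $A(m)\,dx+B(m)\,dy$ will be called a *matter current*. Matter currents exist for every $V$. They involve neither $\phi$ nor the conformal factor.

Two further quantities follow from (4):

$$V\propto e^{\beta\phi}:\qquad \psi=\log|U|-\beta\phi,\qquad D\bar D\psi=0,\tag{5}$$

$$V''=kV:\qquad w=D\sigma-\tfrac12\sigma^2-\tfrac k2a^2,\qquad \bar Dw=Ua\,(V''-kV)=0.\tag{6}$$

The first is the free field of [6]. The second is a combination of the Liouville stress tensors of [9], turned into a scalar by the matter field.

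## 3 All the symmetries of generic 2D dilaton gravity

We now show that nothing else occurs, at any order.

**Theorem.** *Let $\omega$ be a local conserved current of (1).*

***(a)*** *If $I$ is not constant, $\omega$ is equivalent to a linear combination of the Noether currents of the shifts and rotations of $f$ and, only when $V\propto e^{\beta\phi}$ and $I\propto e^{\gamma\phi}$, of the dilatation*

$$\delta\phi=\epsilon,\qquad \delta g_{\mu\nu}=-\epsilon\beta g_{\mu\nu},\qquad \delta f=-\tfrac12\epsilon\gamma f.\tag{7}$$

*These currents are independent modulo trivial ones.*

***(b)*** *If $I$ is constant, there are three cases.*

*(i) If $V''=kV$ holds for no constant $k$, then $\omega$ is equivalent to a matter current.*

*(ii) If $V\propto e^{\beta\phi}$, then $\omega$ is equivalent to a conserved current built from the free fields $f^i$ and $\psi$.*

*(iii) If $V''=kV$ and $V$ is not of the form (ii), then $\omega$ is equivalent to the sum of a matter current, a form $G(m_+,w,Dw,\dots)\,dx$ and a form of the mirror type.*

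*In cases (ii) and (iii) infinitely many currents are independent modulo matter currents and trivial ones.*

In particular, the spherically symmetric Einstein equations with one massless scalar have exactly one non-trivial local conservation law, that of the shift of the scalar.

### 3.1 Covariant variables

We first reduce to covariant currents. At a generic point $(\phi,f^1)$ can be used as independent variables. The old coordinates then become two fields $x^\mu(\phi,f^1)$ that do not appear in the field equations.

The variation of $\omega$ with respect to these fields is a closed one-form, linear in the arbitrary functions $\delta x^\mu$ and their derivatives. By the algebraic Poincaré lemma [2] it is the differential of a local expression. Integrate along the straight line from fixed functions $x_0^\mu(\phi,f^1)$ to $x^\mu$. This shows that $\omega$ is equivalent to $\omega|_{x=x_0}$, which is covariant.

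Now introduce

$$\partial=\frac{\partial_+}{\partial_+\phi},\qquad \bar\partial=\frac{\partial_-}{\partial_-\phi},\qquad \eta^\pm=\partial_\pm\phi\,dx^\pm,\qquad p_n=\partial^nf,\qquad q_n=\bar\partial^nf,$$

with $p=p_1$ and $q=q_1$. At a given point, (2) fixes the mixed derivatives of the fields and (3) fixes the $\partial_\pm^n\rho$. Reparametrizations of $x^\pm$ remove the $\partial_\pm^n\phi$. Hence every covariant scalar is, on shell, a function of the independent variables $\phi,f,X,p_n,q_n$. They obey

$$\partial\phi=1,\qquad \partial X=V-IX|p|^2,\qquad \bar\partial p=-vp-h(p+q),\qquad [\partial,\bar\partial]=v(\partial-\bar\partial),\tag{8}$$

and the mirror relations. The current $\omega=A\eta^++B\eta^-$ is conserved if and only if

$$(\bar\partial+v)A=(\partial+v)B.\tag{9}$$

The following computation will be needed twice. Put $L=\partial_\phi+V\partial_X$.

**Lemma 1.** *Let $u$ be independent of $X$, and suppose that $u_\phi-vu=-XC_X$ and $(L+v)C=0$. Then $u_\phi=0$ and $C=u\,(V'/V-v)$. Moreover $u=0$ unless $V\propto e^{\beta\phi}$.*

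*Proof.* The first equation gives $C=-u_\phi\log|X|-uv+j$, with $j$ independent of $X$. In the second equation the coefficients of $X^{-1}\log|X|$, $X^{-1}$ and $1$ give in turn $u_\phi=0$, $Vj=V'u$ and $j_\phi=0$. ∎

### 3.2 Dilaton-dependent coupling

Let $h\neq0$. From (8) we have $\bar\partial\partial=(\partial+v)\bar\partial-v\partial$ and $(\partial+v)X^{-1}=X^{-1}(\partial+I|p|^2)$. Induction then gives

$$\bar\partial p_n=\ell_n+c_n(\phi)\,q+X^{-1}\pi_n,$$

where $\ell_1=-hp$, $c_1=-h$, $\pi_1=-Vp$, and

$$\ell_{n+1}=\partial\ell_n-hc_np,\qquad c_{n+1}=c_n'-hc_n,\qquad \pi_{n+1}=(\partial+I|p|^2)\pi_n+V\ell_n-Vp_{n+1}.$$

Thus $\ell_n$ is linear and $\pi_n$ is polynomial in $p_1,\dots,p_n$, with coefficients depending on $\phi$. Two properties follow:

- $\bar\partial p_n$ contains $p_n$ only through the term $-(nv+h)p_n$.
- $\pi_n$ has degree $2n-1$, and its top part is $-V(I|p|^2)^{n-1}p$.

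**Lemma 2.** *If $(\bar\partial+sv+rh)W=0$ with constants $s\ne0$ and $r$, then $W=0$.*

*Proof.* Multiplying $W$ by $I^{r/2}$, we may take $r=0$. The function $W$ cannot depend on any $q_j$, since the highest one would produce an uncancelled $q_{j+1}$. The terms quadratic in $q$ then give $W_X=0$.

The terms linear in $q$ say that $W$ is invariant under

$$f\to f+t,\qquad p_j\to p_j+c_j(\phi)\,t,\qquad t\in\mathbb R^N.$$

The derivatives $W_{p_j}$ are therefore invariant too. The coefficient of $X^{-1}$ gives

$$\sum_{j=1}^n\pi_j\cdot W_{p_j}+sVW=0,$$

where $p_n$ is the highest variable in $W$. Apply the translation to this identity. The result is a polynomial in $t$, whose part of degree $2n-1$ is

$$Vh\,(Ih^2|t|^2)^{n-1}\;t\cdot W_{p_n}.$$

Hence $W_{p_n}=0$. So $W$ contains no $p_j$, and the identity reduces to $sVW=0$. ∎

**Reduction of the order.** Suppose that $A$ contains $p_n$, with $n\ge2$, and no higher $p_j$. By (9), $B$ contains at most $p_{n-1}$, so the right-hand side of (9) is affine in $p_n$. Differentiating twice,

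$$\big(\bar\partial-(2n-1)v-2h\big)\frac{\partial^2A}{\partial p_n^i\,\partial p_n^j}=0.$$

By Lemma 2, $A$ is affine in $p_n$. Let $\alpha_i$ be the coefficient of $p_n^i$. Differentiating (9) once gives

$$(\bar\partial-(n-1)v-h)\,\alpha_i=\partial B/\partial p^i_{n-1}.$$

The curl of $\alpha_i$ with respect to $p_{n-1}$ is therefore annihilated by $\bar\partial-(2n-2)v-2h$, and it vanishes by Lemma 2. So $\alpha_i=\partial F/\partial p^i_{n-1}$ for some $F$, and subtracting $dF$ lowers $n$.

If $B$ contains no $q_j$ beyond $q_l$, with $l\ge1$, then $A$ and $F$ contain none beyond $q_{l-1}$. The subtraction thus preserves this bound, and we can reduce $A$ and $B$ in turn. We arrive at $A=A(\phi,f,X,p)$ and $B=B(\phi,f,X,q)$.

The right-hand side of (9) is now quadratic in $p$. The third $p$-derivatives of $A$ are annihilated by $\bar\partial-2v-3h$, so they vanish. The same holds for $B$. Thus

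$$A=A_0+A_ip^i+A_{ij}p^ip^j,\qquad B=B_0+B_iq^i+B_{ij}q^iq^j .$$

**The remaining equations.** The left-hand side of (9) is

$$(L+v)A+q\cdot A_f-IX|q|^2A_X-\big((v+h)p+hq\big)\cdot A_p,$$

and the right-hand side is its mirror image. We separate terms by their degrees in $(p,q)$ and write $\partial_i=\partial/\partial f^i$.

*Degree $(2,2)$* gives $\partial_XA_{ij}=\partial_XB_{ij}\propto\delta_{ij}$. A trivial current $dF(\phi,f,X)$ adds $-IXF_X\delta_{ij}$ to both matrices. We use it to make $B_{ij}$ traceless, and then both are independent of $X$.

*Degrees $(2,0)$ and $(0,2)$* give

$$(\partial_\phi-v-2h)A_{ij}=-IX\,\partial_XB_0\,\delta_{ij}$$

and its mirror image. Since $v$ depends on $X$, the traceless parts vanish. Hence $B_{ij}=0$, $A_{ij}=Iu(\phi,f)\delta_{ij}$ and $\partial_XA_0=0$. Subtracting $dF(\phi,f)$, we set $A_0=0$.

*Degrees $(2,0)$ and $(0,0)$* are now the equations of Lemma 1 with $C=B_0$. So $u=u(f)$ and $B_0=u(\beta-v)$, with $u=0$ unless $V\propto e^{\beta\phi}$.

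*Degrees $(1,2)$, $(2,1)$ and $(1,0)$* give

$$\partial_XA_i=0,\qquad X\partial_XB_i=-\partial_iu,\qquad (\partial_\phi-h)A_i=(\beta-v)\,\partial_iu-hB_i .$$

The term in $X^{-1}$ of the last equation forces $u$ to be constant.

*Degree $(0,1)$* gives $(\partial_\phi-h)B_i=-hA_i$. Therefore

$$A_i=\lambda_i(f)+I\xi_i(f),\qquad B_i=\lambda_i(f)-I\xi_i(f).$$

*Degree $(1,1)$* gives

$$\partial_j\lambda_i=\partial_i\lambda_j,\qquad \partial_i\xi_j+\partial_j\xi_i=u\,(I'/I)\,\delta_{ij}.$$

So $\lambda_i\,df^i$ is trivial, and $u\ne0$ requires $I\propto e^{\gamma\phi}$. The vector $\xi$ is $\frac12u\gamma f$ plus a Killing vector of $\mathbb R^N$. We are left with

$$\omega=I\,\xi\cdot(p\,\eta^+-q\,\eta^-)+u\big[I|p|^2\eta^++(\beta-v)\eta^-\big].\tag{10}$$

The Killing vectors give the shift and rotation currents. The part proportional to $u$ is equivalent, by (3), to the Noether current of (7).

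If (10) equals $dF$, then $F$ depends only on $\phi,f,X$. This forces $A_{ij}=B_{ij}$ and $A_i=B_i$, that is, $u=0$ and $\xi=0$. Part (a) is proved.

### 3.3 Minimal coupling: a transitivity property

For constant $I$ we use (4). The independent variables are $\phi,\,U,\,a,\,b,\,m$, together with $\sigma_n=D^n\sigma$ and $\bar\sigma_n=\bar D^n\bar\sigma$ for $n\ge0$. We write $D_m$ and $\bar D_m$ for the parts of $D$ and $\bar D$ that act on $m$.

Put $z=(a,\sigma_0,\sigma_1,\dots)$. On functions of $z$ and $m_+$ we have $\bar D=UY_\phi$, where

$$Y_\phi=V\frac\partial{\partial a}+\sum_{n\ge0}\big[(D+\sigma)^nV'\big]\frac\partial{\partial\sigma_n}.$$

We regard this as a family of vector fields in $z$, with $\phi$ and $m_+$ as parameters. They generate a characteristic Lie algebra in the sense of [14].

Give $a$ weight $1$, $\sigma_n$ weight $n+1$, and $\phi$ and $m_+$ weight $0$. Then $Y_\phi$ lowers the weight by at least one, so it acts on every finite truncation of $z$. Its part of weight $-1$, denoted $Y^0_\phi$, is obtained by setting $\tau\equiv0$. Let $\mathcal P$ be the set of polynomials in $z$ whose coefficients are smooth functions of $m_+$.

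**Lemma 3.** *Let $\bar DP=UQ$, where $Q$ is a polynomial in $z$ with coefficients depending on $\phi$ and $m_+$.*

*1. $P$ depends only on $z$ and $m_+$, and $Y_\phi P=Q$ for every $\phi$.*

*2. If $V''=kV$ holds for no $k$, then $P\in\mathcal P$. In this case, any function of $z$ annihilated by $Y_\phi^0$ for all $\phi$ in an interval is constant.*

*Proof of 1.* Since $\bar DP$ contains no $\bar\sigma_n$, neither does $P$. The coefficient of $\bar\sigma$ shows that $P$ depends on $U$ and $b$ only through $M=U/b$. The equation becomes

$$\frac{M\bar\tau}{b}P_M+\bar D_mP+b\big[P_\phi+M(Y_\phi P-Q)\big]=0 .$$

Separating powers of $b$, and then of $M$, gives $P_M=P_\phi=\bar D_mP=0$ and $Y_\phi P=Q$. The condition $\bar D_mP=0$ leaves only $m_+$ among the matter variables.

*Proof of 2.* We proceed in three steps.

*Step 1.* Let $\mathfrak g$ be the Lie algebra of vector fields on the $\phi$-line generated by $\partial_\phi$ and $J\partial_\phi$. We claim that at any point $\phi_0$ it contains fields that vanish to every exact order. The argument is the one behind Lie's classification of algebras on the line.

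Suppose some non-zero element has order at least $3$. Brackets with $\partial_\phi$ give all lower orders. The bracket of elements of orders $2$ and $s\ge3$ has order $s+1$, so all orders occur.

Otherwise $\dim\mathfrak g\le3$. The fields with components $1,J,V,V'$ all lie in $\mathfrak g$. If $V$ is a combination of $1$ and $J$, then $V'=\beta V$, which is excluded.

If it is not, then $1,J,V$ form a basis and $V'=k_0+k_1J+k_2V$. In this case $\mathfrak g$ has elements of orders $0,1,2$, and their brackets span $\mathfrak g$. So every $\mathrm{ad}$ is traceless, and $k_2=\mathrm{tr\,ad}\,\partial_\phi=0$. Then $V''=k_1V$, which is again excluded.

*Step 2.* Truncate $z$, and let $\mathfrak n$ be the Lie algebra generated by the $Y^0_\phi$. For $\tau\equiv0$ we have $\sigma=Da/a$. So for $a\neq0$ the variables $(\phi,z)$ are coordinates on the jets of one function $\phi(x)$. The prolongation of $\delta\phi=J(\phi)$ to these jets is

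$$\mathrm{pr}(J\partial_\phi)=J\partial_\phi+aY^0_\phi ,\tag{11}$$

because $\delta a=aV$ and $\delta\sigma_n=D^n(aV')=a(D+\sigma)^nV'$.

The truncated $Y^0_\phi$ span a finite-dimensional space. Hence (11) lies in the module spanned by $\partial_\phi$ and $\mathfrak n$ over the functions of $(\phi,z)$. This module is closed under brackets, so it contains the prolongation of all of $\mathfrak g$.

A field of exact order $s$ at $\phi_0$ moves $D^s\phi$ there when $a\ne0$, and it fixes the lower derivatives. By Step 1, $\mathfrak n$ therefore spans the tangent space of $z$ wherever $a\ne0$. This proves the last assertion of the lemma.

*Step 3.* Consider the ideal of polynomials generated by the determinants $\det(Z_1,\dots,Z_d)$, where $Z_j\in\mathfrak n$ and $d$ is the number of variables $z$. It is non-zero by Step 2. It is stable under the $Y^0_\phi$, which are divergence-free.

A non-zero element of least weight in this ideal is annihilated by every $Y^0_\phi$, so it is constant. Hence $\mathfrak n$ also has full rank at $z=0$.

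Since $\mathfrak n$ is graded by weight, for each variable $z_j$ it contains a homogeneous field

$$Z_j^0=\partial/\partial z_j+(\text{terms along variables of higher weight}).$$

Form the same combinations of brackets with the full fields $Y_\phi$. The corrections have lower weight, so the resulting fields $Z_j$ have the same triangular form, with coefficients in $\mathcal P$.

Every $Y_\phi P$ lies in $\mathcal P$, and hence so does every $Z_jP$. Solving the triangular system gives $\partial P/\partial z_j\in\mathcal P$ for all $j$. Thus $P\in\mathcal P$. ∎

### 3.4 Minimal coupling: reduction of the order

Write now $\omega=A\,dx+B\,dy$, so that $\bar DA=DB$. The *order* of a function is the largest $n$ such that it depends on $\sigma_n$. The order is $-1$ if there is no such $n$.

Use $X=ab/U$ in place of $U$. Let $\theta=a\,\partial/\partial a$ at fixed $X$ and $b$, and let $\Pi=\theta(\theta^2-1)$. From (4) we have $DX=Va-X\tau/a$ and $\bar Da=vab$, and we obtain three facts.

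- **(F1)** $\bar D$ does not raise the order. For $r\ge0$ it commutes with $\partial/\partial\sigma_r$ on functions of order at most $r$. It commutes with $\theta$ on functions of order $-1$.
- **(F2)** If $DF$ has order at most $r\ge0$, it is affine in $\sigma_r$. Conversely, a function of order $r$ that is affine in $\sigma_r$ equals some $DF$ up to terms of lower order. The coefficient of $\sigma_r$ in $DF$ is $\partial F/\partial\sigma_{r-1}$, or $\theta F$ when $r=0$.
- **(F3)** $DF$ has order $-1$ exactly when $F$ is independent of $a$ and of the $\sigma_n$. In that case $DF$ is a combination of $a^{-1}$, $1$ and $a$, so $\Pi DF=0$.

We shall show that, after subtracting trivial currents and the chiral currents of the theorem,

$$A=c(m_+)\log|a|+A_-a^{-1}+A_0+A_+a,\tag{12}$$

with coefficients independent of $a$ and of the $\sigma_n$.

**Case (i).** Call a monomial in $z$ *reduced* if it is a power of $a$, or if its highest $\sigma_n$ appears at least squared. Consider a polynomial in $z$ with coefficients depending on $\phi$ and $m_+$. Repeated integration by parts writes it as $(D+\sigma)Q'+Q$, where $Q$ is a sum of reduced monomials and $Q'$ has lower weight than the original polynomial. The last stage uses the fact that $(D+\sigma)a^j=(j+1)\sigma a^j-j\tau a^{j-1}$.

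We prove by descending induction on $r$ that, modulo trivial currents,

$$A=A^++\mathcal R,$$

where $A^+\in\mathcal P$ consists of reduced monomials of order greater than $r$, and $\mathcal R$ has order at most $r$. For large $r$ this holds with $A^+=0$.

Write $Y_\phi A^+=(D+\sigma)Q'+Q$ with $Q$ reduced. The conservation law becomes

$$UQ+\bar D\mathcal R=D(B-UQ').\tag{13}$$

If $Q$ had order $n>r$, the left-hand side would not be affine in $\sigma_n$, contrary to (F2). So $Q$ has order at most $r$.

For $r\ge0$, differentiate (13) twice:

$$\bar D\,\mathcal R_{\sigma_r\sigma_r}=-U\,Q_{\sigma_r\sigma_r}.$$

By Lemma 3, $\mathcal R_{\sigma_r\sigma_r}\in\mathcal P$. Integrate this polynomial twice from $\sigma_r=0$ and transfer the result to $A^+$. What remains of $\mathcal R$ is affine in $\sigma_r$, and (F2) lowers its order. This completes the induction.

At $r=-1$ we have $Q=\sum_j Q_ja^j$. Applying $\Pi$ to (13) gives

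$$\bar D\,\Pi\mathcal R=-U\sum_j j(j+1)(j+2)\,Q_ja^j .$$

By Lemma 3, $\Pi\mathcal R=\sum_j r_j(m_+)\,a^j$. The term $a^0$ of the equation gives $r_1=0$. Transfer $\sum_{j\ge2}r_ja^j/(j^3-j)$ to $A^+$. Then $\Pi\mathcal R=r_0$, so $\mathcal R$ has the form (12), and the new $Q$ is independent of $z$.

It remains to show that $A^+=0$. Suppose not. All its monomials have weight at least $2$. Let $A_\nu$ be its part of highest weight $\nu\ge2$, and freeze $m_+$ at a value where $A_\nu\ne0$.

Take the part of weight $\nu-1$ in $Y_\phi A^+=(D+\sigma)Q'+Q$ and multiply it by $a$. Since $Q$ has weight zero, we obtain

$$aY^0_\phi A_\nu=D_0\,(aQ'_{\nu-2}),$$

where $D_0$ is the total derivative on the jets of $\phi(x)$ used in (11). So the functional $\int A_\nu\,dx$ is invariant under $\delta\phi=J(\phi)$.

Its Euler derivative $\mathcal E$ therefore satisfies $\mathrm{pr}(J\partial_\phi)\,\mathcal E=-V\mathcal E$, and $\mathcal E$ does not contain $\phi$ itself. Hence $Y^0_\phi(a\mathcal E)=0$. By Lemma 3, $a\mathcal E$ is constant. It is also homogeneous of weight $\nu+1>0$, so $\mathcal E=0$.

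On the other hand, $A_\nu$ is reduced and has weight at least $2$. It is therefore non-linear in its highest derivative $D_0^n\phi$, and $\mathcal E$ contains $D_0^{2n}\phi$ with a non-zero coefficient. This contradiction proves (12) in case (i).

**Cases (ii) and (iii).** By the first part of Lemma 3, the solutions of $\bar DP=0$ are the functions of $z$ and $m_+$ annihilated by all the $Y_\phi$.

- In case (ii), replace $z$ by $(a,D\psi,D^2\psi,\dots)$. Then $Y_\phi=V\partial_a$, so $P$ is a function of $m_+$ and the $D^n\psi$ with $n\ge1$.
- In case (iii), replace $z$ by $(a,\sigma,w,Dw,\dots)$. Then $Y_\phi=V\partial_a+V'\partial_\sigma$. Since $V$ and $V'$ are linearly independent, $P$ is a function of $m_+$ and the $D^nw$ with $n\ge0$.

Let $A$ have order $r\ge0$. By (F1) and (F2), $\bar DA_{\sigma_r\sigma_r}=0$. Now $D^{r+1}\psi$ in case (ii), and $D^{r-1}w$ in case (iii), equal $\sigma_r$ plus terms of lower order. Integrating twice in that variable gives a function $G$ with $\bar DG=0$ and $G_{\sigma_r\sigma_r}=A_{\sigma_r\sigma_r}$. Subtracting $G\,dx$ and using (F2) lowers the order.

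The one exception is $r=0$ in case (iii), where $A_{\sigma\sigma}=C(m_+)$. There we subtract $d(C\sigma)-Cw\,dx$, whose $dx$-component is $\frac12C(\sigma^2+ka^2)+\sigma DC$.

At order $-1$ we have $\bar D\,\Pi A=0$. So $\Pi A$ is a function of $m_+$, which is (12).

### 3.5 Minimal coupling: the lowest order

Once (12) holds, (F3) shows that $B$ is independent of $a$ and the $\sigma_n$. The mirror reduction of $B$ can then be carried out with functions $F$ independent of these variables, and by (F3) it preserves the form (12). We may thus assume (12) together with

$$B=\bar c\log|b|+B_-b^{-1}+B_0+B_+b.$$

The six coefficients $A_\pm,A_0,B_\pm,B_0$ depend only on $\phi,X,m$. We now have

$$\bar DA=\bar D_mA+b\,(L+v\theta)A-\frac{X\bar\tau}{b}A_X,$$

and the mirror expression for $DB$. We compare powers of $a$ and $b$.

Subtracting $dF(\phi,X,m)$, we set $B_-=0$. The terms in $1/(ab)$ and $a/b$ then give $A_-=\tau u(\phi,m)$ and $\partial_XA_+=0$. Subtracting $dF(\phi,m)$, we set $A_+=0$.

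The terms in $b/a$ and $ab$ are the equations of Lemma 1 with $C=B_+$. So $u=u(m)$ and $B_+=u(\beta-v)$, with $u=0$ outside case (ii).

The terms in $1/b$, $b$, $1/a$ and $a$ give

$$\partial_XA_0=0,\qquad LA_0+vc=(\beta-v)Du,\qquad X\partial_XB_0=-\bar Du,\qquad LB_0+v\bar c=0 .$$

Their solution is

$$c=-Du,\qquad \bar c=\bar Du,\qquad A_0=\beta\phi\,Du+\hat A(m),\qquad B_0=-\bar Du\,\log|X|+\hat B(m).$$

Using (4), we obtain

$$\omega-d\big[u\,(\beta\phi-\log|a|)\big]=(u\,D\psi+\hat A)\,dx+(\psi\,\bar Du+\hat B)\,dy .$$

This is a matter current when $u=0$. In case (ii) it is a current built from $f$ and $\psi$.

Finally, take $G\,dx$ with $G$ a non-affine function of $D\psi$ in case (ii), or of $w$ in case (iii). It is not affine in its highest $\sigma_n$. By (F2) it is not equivalent to a matter current. This gives infinitely many independent currents and completes the proof. ∎

The simplest current of case (iii) is $w\,dx$. On shell and up to normalization, its symmetry is

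$$\delta\phi=\epsilon\,\sigma,\qquad \delta g_{\mu\nu}=\epsilon\,ka\,g_{\mu\nu},\qquad \delta f^1=-\frac{\epsilon\,w}{2I},\tag{14}$$

with the other scalars fixed. In covariant notation,

$$\sigma=-\frac{\nabla_+\nabla_+f^1}{(\nabla_+f^1)^2},\qquad a=\frac{\nabla_+\phi}{\nabla_+f^1}.$$

One checks that (14) preserves (4) by using $V''=kV$ and $(D-\sigma)D\sigma-ka\,Da=Dw$. The transformation is regular at $(\nabla\phi)^2=0$. For $k=0$ it supplies the Jackiw–Teitelboim symmetry whose absence was noted in [8].

## 4 Invariant semiclassical actions

Take minimal coupling and add the Polyakov term for the metric $g$,

$$S_P=-\frac{\kappa}{4\pi}\int d^2x\sqrt{-g}\,R\,\Box^{-1}R,\qquad \kappa=\frac{N\hbar}{24}.$$

We allow arbitrary local covariant counterterms, with any number of derivatives, each carrying a positive power of $\kappa$.

We consider conserved currents $\omega_0+\kappa\omega_1+\cdots$ whose terms are local in $g,\phi,f$ and $Z=\Box^{-1}R$. At $\kappa=0$ the combination $\zeta=Z+\log|U|$ is a free field for every $V$. We call a current *extra* if $\omega_0$ is not equivalent to a current built from $f$ and $\zeta$ alone.

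**Corollary.** *Counterterms for which the semiclassical theory has an extra current exist if and only if $V''=kV$. In that case a single choice, which modifies only the potential, preserves all the classical currents of the theorem.*

*Proof.* The form $\omega_0$ is conserved by the classical equations together with $D\bar D\zeta=0$. The field $\zeta$ does not enter (4), so Sections 3.3–3.5 apply unchanged with $\zeta$ and its derivatives included in $m$. If $V''=kV$ holds for no $k$, then $\omega_0$ is not extra.

For the converse, consider the action (1) with potential $V_\kappa$, plus $S_P$. The $f^i$ remain free, and the dynamical equations are

$$\bar Da=U\,(V_\kappa-\kappa V_\kappa'),\qquad \bar D\sigma=UV_\kappa' .$$

In case (ii), take $V_\kappa=V$. Then $\log|U|-\beta\phi/(1-\kappa\beta)$ is a free field, and it replaces $\psi$ in every current.

In case (iii), the function $w$ of (6) obeys

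$$\bar Dw=Ua\,\big(V_\kappa''+k\kappa V_\kappa'-kV_\kappa\big).$$

Let $V_\kappa$ solve

$$V_\kappa''+k\kappa V_\kappa'-kV_\kappa=0,\tag{15}$$

with the same value and slope as $V$ at one point. Then $V_\kappa-V$ is a local counterterm of order $\kappa$, and all the currents of case (iii) are conserved.

The argument at the end of Section 3.5 shows that these theories do have extra currents. ∎

Adjusting a potential to retain Liouville equations at one loop is an idea that goes back to [15]. The new content of the corollary is that no other classical potential admits such a completion, whatever the order of the counterterms or of the symmetry.

To summarize, the local symmetries of the action (1) are now known at every order, and for minimal coupling Filippov's family, with its limits, exhausts the models with an extra one. The spherically symmetric potential $V\propto\phi^{-1/2}$ lies outside this family, so it has no analogue of the RST or BPP counterterm. For such potentials the change of matter coupling made in [5,6], which acts already at order $\kappa^0$, cannot be replaced by any local quantum correction. We have not treated $V\equiv0$, massive matter, non-local symmetries, or semiclassical symmetries without a classical limit.
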